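\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{subsection}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\app}{\mathrm{app}}

\title[Point vortices and Navier friction]{2D Navier--Stokes with Navier slip: inviscid limit for point vortices in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the motion of point vortices in a smooth, bounded, simply connected planar domain from the Navier--Stokes equations with Navier friction. The circulations are arbitrary, a smooth background vorticity supported away from the vortices is allowed, and the inviscid limit holds on every time interval without collisions. The friction coefficient may grow like $o(\nu^{-3/8})$ as the viscosity $\nu$ tends to zero. Each vortex keeps the Lamb--Oseen shape, with an error that vanishes in the energy norm for the velocity and in $L^1$ for the vorticity. Following an idea of Demmel, we isolate the vorticity created at the wall and control it by test functions that involve only the normal velocity. We use such test functions also on circles moving with the vortices, where the singular velocity is tangential. As a consequence, all the energy lost in the limit is dissipated in the vortex cores, at an explicit rate.
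\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Omega\subset\R^2$ is a smooth, bounded and simply connected domain. A fluid of viscosity $\nu>0$ that slips with friction along $\partial\Omega$ is described by
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tu^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\quad \diverg u^\nu=0&&\text{in }(0,T)\times\Omega,\\
&u^\nu\cdot n=0,\quad 2(Du^\nu)_Sn\cdot\tau+\alpha^\nu u^\nu\cdot\tau=0&&\text{on }(0,T)\times\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $n$ is the outer normal, $\tau=n^\perp$, and $(Du)_S$ is the symmetric part of the gradient. The friction coefficient $\alpha^\nu\in C^\infty(\partial\Omega)$ is nonnegative. If $\kappa$ denotes the curvature of the wall, the vorticity $\omega^\nu=\curl u^\nu$ solves \cite{clopeau}
\begin{equation}\label{vorticity}
\left\{
\begin{aligned}
&\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu&&\text{in }(0,T)\times\Omega,\\
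&\omega^\nu=(2\kappa-\alpha^\nu)u^\nu\cdot\tau&&\text{on }(0,T)\times\partial\Omega.
\end{aligned}\right.
\end{equation}
Write the Dirichlet Green function as $G_\Omega(x,y)=\frac1{2\pi}\log\abs{x-y}+h_\Omega(x,y)$. Then $u^\nu=K_\Omega(\omega^\nu)$, where
\[
K_\Omega(f)(x):=\int_\Omega K_\Omega(x,y)f(y)\;dy,\qquad K_\Omega(x,y):=\nabla_x^\perp G_\Omega(x,y).
\]
The corresponding kernel in the plane is $k(x):=x^\perp/(2\pi\abs x^2)$.

We are interested in the limit $\nu\to0$ when the initial vorticity contains Dirac masses with circulations $\gamma_1,\dots,\gamma_N\in\R\setminus\set0$. Their positions $z_i$ and the remaining vorticity $\varpi$ are expected to follow the vortex-wave system \cite{mp1}
\begin{equation}\label{VW}
\left\{
\begin{aligned}
&u^E(t,x)=\sum_{j}\gamma_jK_\Omega(x,z_j(t))+K_\Omega(\varpi(t))(x),\\
&\dot z_i(t)=F_i^E(t,z_i(t)),\quad\text{where } F_i^E(t,x):=u^E(t,x)-\gamma_ik(x-z_i(t)),\\
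&\partial_t\varpi+u^E\cdot\nabla\varpi=0.
\end{aligned}\right.
\end{equation}
We call a solution \emph{regular} on $[0,T]$ if the points $z_i\in C^1([0,T];\Omega)$ are distinct at all times and $\varpi\in C^2([0,T]\times\overline\Omega)$ vanishes in a neighborhood of their graphs. For $\varpi=0$, \eqref{VW} is the Kirchhoff--Routh system \cite{lin}. Its solutions are regular for every $T$ before the first collision between two vortices or with the wall.

The derivation of point vortex dynamics from the Euler equations is well understood, also in bounded domains \cite{turkington,mp2,davila}. For viscous fluids, the theory is mostly confined to the whole plane. Marchioro \cite{marchioro} treated concentrated vortices whose viscosity is small in terms of their size; see also \cite{ceci}. Gallay \cite{gallay} started from exact Dirac masses and proved that, up to any time before the first collision, the vorticity is close in $L^1$ to a sum of Lamb--Oseen vortices. Vortex-wave data in the plane were treated in \cite{nguyen2} and, globally in time, in \cite{nguyen}. The effect of a wall is named as a question left aside in the survey \cite{gallay2}. Recent work concerns a single vortex in a half-plane with the no-slip condition, where the viscous solution is constructed in \cite{dalibard,wang1} and its inviscid limit is studied in \cite{wang2}. To our knowledge, the Kirchhoff--Routh system in a bounded domain has not been derived from viscous point vortices, even for a fixed friction coefficient.

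The existing inviscid theory for Navier friction does not reach such data. Relative energy estimates, as in \cite{iftimie-sueur}, compare with a regular Euler flow, whereas $u^E\notin L^2(\Omega)$. Compactness methods need $\omega_0\in L^p(\Omega)$, with $p=\infty$ in \cite{clopeau} and $p>2$ in \cite{lopes}. Demmel \cite{demmel} recently reached every $p>1$, for friction of order $\nu^{-q}$ with $q<\min\set{\frac{p-1}{2p},\frac14}$. This range becomes empty at $p=1$.

To state our result, we specify the viscous solutions. Fix $M_0\geq1$. For $0<\eps\leq\sqrt\nu$, a \emph{regularized solution} is the solution of \eqref{NS} with initial vorticity $\sum_i\gamma_i\rho_i+\varpi(0)$, where
\begin{equation}\label{data}
\rho_i\in C_c^\infty(B_\eps(z_i(0))),\quad 0\leq\rho_i\leq M_0\eps^{-2},\quad\int\rho_i\;dx=1,\quad\int x\rho_i\;dx=z_i(0).
\end{equation}
A \emph{point vortex solution} is any limit of regularized solutions, locally uniformly in $(0,T]\times\overline\Omega$, along a sequence $\eps\to0$ with $\nu$ and $\alpha^\nu$ fixed. We write $\Gamma_s(x):=\frac1{4\pi s}e^{-\abs x^2/(4s)}$, so that $\Gamma_{\nu t}$ is the vorticity of the Lamb--Oseen vortex.

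\begin{thm}\label{main}
Let $(z,\varpi)$ be a regular solution of \eqref{VW} on $[0,T]$. Assume that $\lambda_\nu:=1+\norm{\alpha^\nu}_{L^\infty(\partial\Omega)}$ satisfies
\begin{equation}\label{friction}
\lambda_\nu\,\nu^{3/8}\to0\text{ as }\nu\to0.
\end{equation}
Then point vortex solutions $u^\nu$ exist for all sufficiently small $\nu$. They are smooth solutions of \eqref{NS} for $t>0$, and $u^\nu(t)\to u^E(0)$ in $L^1(\Omega)$ as $t\to0$. For every choice of these solutions, there are curves $\zeta_i^\nu$ with
\[
\abs{\zeta_i^\nu(t)-z_i(t)}\leq C\lambda_\nu\nu^{3/4}t^{1/2},
\]
where $C$ is independent of $\nu$, such that $\omega^\nu_{\app}(t):=\sum_i\gamma_i\Gamma_{\nu t}(\cdot-\zeta^\nu_i(t))+\varpi(t)$ satisfies
\begin{equation}\label{convergence}
\sup_{t\in(0,T]}\norm{u^\nu(t)-K_\Omega(\omega^\nu_{\app}(t))}_{L^2(\Omega)}+\norm{\omega^\nu-\omega^\nu_{\app}}_{L^2(0,T;L^1(\Omega))}\to0\text{ as }\nu\to0.
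\end{equation}
Moreover:
\begin{enumerate}
\item For every $r>0$, $u^\nu\to u^E$ uniformly on the set of $(t,x)\in(0,T]\times\overline\Omega$ with $\min_i\abs{x-z_i(t)}\geq r$.
\item If $\lambda_\nu\nu^{1/3}\to0$, then $\omega^\nu(t)-\omega^\nu_{\app}(t)\to0$ in $L^1(\Omega)$ uniformly in $t\in(0,T]$.
\item If $\lambda_\nu\nu^{1/4}\to0$, then all of the above holds with $\zeta_i^\nu=z_i$.
\end{enumerate}
In particular, if the friction coefficient does not depend on $\nu$,
\begin{equation}\label{fixed}
\sup_{t\in(0,T]}\Big\Vert\omega^\nu(t)-\sum_i\gamma_i\Gamma_{\nu t}(\cdot-z_i(t))-\varpi(t)\Big\Vert_{L^1(\Omega)}\to0\text{ as }\nu\to0.
\end{equation}
\end{thm}

The kinetic energy of $u^\nu(t)$ diverges as $\nu\to0$. Its increments, however, have a limit, to which neither the wall nor the background contributes.

\begin{cor}\label{dissipation}
In the setting of Theorem \ref{main}, we have for $0<s<t\leq T$
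\[
\lim_{\nu\to0}\left(\norm{u^\nu(s)}^2_{L^2(\Omega)}-\norm{u^\nu(t)}^2_{L^2(\Omega)}\right)=\frac1{4\pi}\sum_i\gamma_i^2\,\log\frac ts.
\]
\end{cor}

Statement \eqref{fixed} extends the $L^1$ approximation of \cite{gallay} to bounded domains. Unlike \cite{gallay}, we obtain no rate for the shape of the cores. We also do not address uniqueness of point vortex solutions, which in the plane follows from \cite{gg}; the theorem applies to all of them. Condition \eqref{friction} includes vanishing slip lengths beyond the exponent $\frac14$ of \cite{demmel}. Some restriction is needed, since for $\alpha^\nu=\nu^{-1/2}$ the wall vorticity need not vanish in $L^1$ even without vortices (see the proof of \cite[Lemma B.1]{demmel}). We do not know what happens between the exponents $\frac38$ and $\frac12$.

\subsection{Proof strategy}
We take two devices from \cite{demmel}. The first is to split the vorticity into parts that carry the initial data and vanish on the wall, and a part that carries the boundary values. Here this reads
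\[
\omega^\nu=\sum_i\gamma_ia_i+\varpi+\theta,
\]
with one nonnegative density $a_i$ for each vortex, as in \cite{gg,gallay}, and a remainder $\theta$ that starts from zero. The second is to test the renormalized equation with a supersolution of the adjoint problem that is a function of the distance to the boundary. This requires a bound on the normal velocity only, and it avoids the unknown diffusive flux through the wall.

The normal velocity bound in \cite{demmel} is proportional to $\norm{\omega_0}_{L^r}$ with $r>1$, so it is lost for Dirac masses. We observe that a small circle around $z_i(t)$ behaves like an impermeable wall, because the singular velocity is tangent to it and the remaining relative velocity is of the order of the radius. As long as $u^\nu$ is uniformly close to $u^E$ away from the vortices, the same kind of test function therefore keeps $a_i$ inside such a circle and $\theta$ outside (Lemma \ref{separation}).

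This separation has two consequences. Each vortex moves in a Lipschitz field, up to a negligible error, so it stays concentrated (Lemma \ref{moments}). The nested cutoffs and moment estimates used here go back to \cite{mp2,isg}. Also, $w=K_\Omega(\theta)$ is not stretched by the singular part of the flow, so an energy estimate gives $\norm w_{L^2}\leq C\lambda_\nu\nu^{3/4}$ (Lemma \ref{energy}). For fixed friction this is the rate known for smooth flows \cite{iftimie-sueur}. Since $\abs\theta\leq C\lambda_\nu$ by the maximum principle, we get
\[
\norm w_{L^\infty}\leq C\norm w_{L^2}^{1/2}\norm\theta_{L^\infty}^{1/2}\leq C\lambda_\nu\nu^{3/8}.
\]
This closes a bootstrap argument under \eqref{friction}. The test function of \cite{demmel} at the wall then shows that $\theta$ vanishes in $L^1$.

For the shape of the cores we use no asymptotic expansion. By \cite{ggl}, $a_i$ is less concentrated than $\Gamma_{\nu t}$ in the sense of rearrangements. At very short times the second moment forces it to be nearly Gaussian, as in the uniqueness proof of \cite{ggl}. We then show that the self-energy of the rescaled core is almost nondecreasing (Lemma \ref{monotone}). Since the Gaussian maximizes this energy, the core stays close to it. Controlling vortices through energy maximization is a classical idea; see \cite{turkington} for ideal and \cite{gs} for viscous fluids.

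\subsection{Declaration of AI Use}
This article, including its proofs, was produced by the large language model Claude (Anthropic). It has not been refereed or formally verified.

\section{Notation}\label{notation}
We set $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$, or of $L^p(\R^2)$ for functions on the plane. In convolutions, functions on $\Omega$ are extended by zero. The spaces $H$ and $V$ consist of the divergence-free fields in $L^2(\Omega)$ and $H^1(\Omega)$, respectively, that are tangent to $\partial\Omega$. We fix $\chi\in C_c^\infty(B_2(0);[0,1])$ with $\chi=1$ on $B_1(0)$.

The regular solution $(z,\varpi)$ is fixed from now on. Choose $R\in(0,1)$ such that, for all $t\in[0,T]$, the discs $B_{2R}(z_i(t))$ are disjoint subsets of $\Omega$ on which $\varpi(t)=0$. The field $F_i^E(t)$ is harmonic in the $i$-th disc. Define
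\[
L:=1+\max_{i,t}\norm{\nabla F_i^E(t)}_{L^\infty(B_R(z_i(t)))},\qquad \ell:=\tfrac14Re^{-LT-4},\qquad r_0:=\ell e^{-LT-4}.
\]
With $d_i(t,x):=\abs{x-z_i(t)}$, we use the time-dependent sets
\[
D_i:=\set{d_i<\ell},\qquad D_i':=\set{d_i<4\ell},\qquad\Omega^r:=\set{x\in\overline\Omega:d_i\geq r\text{ for all }i}.
\]
Until Section \ref{final}, we work with one regularized solution and drop the index $\nu$. We abbreviate
\[
\lambda:=1+\norm\alpha_{L^\infty(\partial\Omega)},\qquad\delta:=\lambda\nu^{3/8},\qquad\sigma(t):=(\eps^2+\nu t)^{1/2}.
\]
Constants $C$ depend only on $\Omega$, $T$, $M_0$, the $\gamma_i$ and $(z,\varpi)$. We always assume that $\delta\leq1$ is so small that $\sqrt\nu\leq r_0/2$. Since $\eps\leq\sqrt\nu$, we have
\begin{equation}\label{parameters}
\sigma^2\leq C\nu,\qquad\lambda\sigma\leq C,\qquad\nu^{3/8}\leq\delta.
\end{equation}

\section{Regularized solutions and splitting of the vorticity}
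We rely on the following well-posedness result.

\begin{thm}[\cite{lopes,kelliher,dw}]\label{wellposed}
Let $\nu>0$, let $\alpha\in C^\infty(\partial\Omega)$ be nonnegative, and let $\omega_0\in L^\infty(\Omega)$. There is a unique $u\in C([0,T];H)\cap L^2(0,T;V)$ with $u(0)=K_\Omega(\omega_0)$ such that
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega u\cdot v+\int_\Omega(u\cdot\nabla u)\cdot v+\nu\int_\Omega\nabla u:\nabla v=\nu\int_{\partial\Omega}(\kappa-\alpha)u\cdot v\quad\text{for all }v\in V.
\end{equation}
It belongs to $C([0,T];V)\cap L^\infty(0,T;W^{1,4}(\Omega))$.
\end{thm}

By interpolation, $u$ is continuous on $[0,T]\times\overline\Omega$. By standard parabolic regularity, it is smooth on $(0,T]\times\overline\Omega$, where \eqref{vorticity} holds classically.

Let $u$ be a regularized solution. We define $a_i\in C([0,T];L^2(\Omega))\cap L^2(0,T;H_0^1(\Omega))$ by the linear problem
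\begin{equation}\label{ai}
\partial_ta_i+u\cdot\nabla a_i=\nu\Delta a_i,\qquad a_i=0\text{ on }\partial\Omega,\qquad a_i(0)=\rho_i.
\end{equation}
It is smooth on $(0,T]\times\overline\Omega$ and satisfies $0\leq a_i\leq M_0\eps^{-2}$. We set
\[
m_i:=\int_\Omega a_i\;dx,\qquad b:=\omega-\sum_i\gamma_ia_i,\qquad\theta:=b-\varpi,\qquad w:=K_\Omega(\theta).
\]
The function $b$ solves the same equation as $a_i$, with initial value $\varpi(0)$ and boundary values $(2\kappa-\alpha)u\cdot\tau$. Hence
\begin{equation}\label{theta}
\partial_t\theta+u\cdot\nabla\theta-\nu\Delta\theta=f:=(u^E-u)\cdot\nabla\varpi+\nu\Delta\varpi,\qquad\theta(0)=0.
\end{equation}
Our bootstrap hypothesis on an interval $[0,T_*]\subset[0,T]$ is
\begin{equation}\label{boot}
X(t):=\norm{u(t)-u^E(t)}_{L^\infty(\Omega^{r_0})}+\norm{w(t)}_\infty\leq r_0\quad\text{for }t\in[0,T_*].
\end{equation}
The function $X$ is continuous, because $u$ is continuous and $a_i\in C([0,T];L^4(\Omega))$. Also, $X(0)\leq C\eps$ by \eqref{data} and \eqref{kernel}.

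\section{A priori estimates for the advection-diffusion equation}
Let $\mathcal L:=\partial_t+u\cdot\nabla+\nu\Delta$. The second part of the next lemma is the renormalized inequality behind \cite[Lemma 4.1]{demmel}, with a source term added.

\begin{lem}\label{testing}
(i) If $\varphi$ is $C^1$ in time and $C^2$ in space on $\overline\Omega$, then for $t>0$
\[
\frac d{dt}\int_\Omega\varphi a_i\;dx=\int_\Omega a_i\mathcal L\varphi\;dx+\nu\int_{\partial\Omega}\varphi\,\partial_na_i\;dS.
\]
The mass $m_i$ is nonincreasing. The boundary term is nonpositive if $\varphi\geq0$, and its modulus is at most $\abs{m_i'}\norm\varphi_{L^\infty(\partial\Omega)}$.

(ii) Let $(g,\tilde f)$ be $(b,0)$ or $(\theta,f)$. Let $\varphi\geq0$ be Lipschitz, with bounded second space derivatives and $\varphi=0$ on $\partial\Omega$. Then
\[
\int_\Omega\varphi\abs g\;dx\Big|_0^t\leq\int_0^t\int_\Omega\big(\abs g\mathcal L\varphi+|\tilde f|\varphi\big)\;dx\;ds+\nu\int_0^t\int_{\partial\Omega}\abs g\abs{\partial_n\varphi}\;dS\;ds.
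\]
\end{lem}
\begin{proof}
The identity in (i) is Green's formula. The other claims in (i) follow from $\partial_na_i\leq0$ and $m_i'=\nu\int_{\partial\Omega}\partial_na_i\;dS$.

For (ii), let $g_c:=(g^2+c^2)^{1/2}$ with $c>0$. By convexity, $(\partial_t+u\cdot\nabla-\nu\Delta)g_c\leq|\tilde f|$ for positive times. Multiply by $\varphi$ and integrate by parts over $(s,t)\times\Omega$. The term containing $\partial_ng_c$ drops out because $\varphi=0$ on $\partial\Omega$. Now let $c\to0$ and $s\to0$, using $g\in C([0,T];L^2(\Omega))$.
\end{proof}

The next bound holds regardless of the size of the drift.

\begin{lem}\label{domination}
For $t\in(0,T]$ and $c\geq0$,
\begin{equation}\label{dom}
\int_\Omega(a_i(t)-c)_+\;dx\leq\int_{\R^2}(\Gamma_{\nu t}-c)_+\;dx.
\end{equation}
In particular, $\norm{a_i(t)}_2^2\leq(8\pi\nu t)^{-1}$ and $\norm{a_i(t)}_\infty\leq C\sigma(t)^{-2}$.
\end{lem}
\begin{proof}
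Let $0<s<t$. By extending the stream function, extend $u|_{[s,T]}$ to a smooth, compactly supported, divergence-free field on the plane. Let $g\geq0$ solve the advection-diffusion equation in $\R^2$ with this drift and $g(s)=a_i(s)$. The comparison principle gives $a_i\leq g$ in $\Omega$. By Proposition \ref{symmetrization} and $m_i(s)\leq1$,
\[
\int_\Omega(a_i(t)-c)_+\leq\int_{\R^2}\big(\Gamma_{\nu(t-s)}*a_i(s)^*-c\big)_+\leq\int_{\R^2}(\Gamma_{\nu(t-s)}-c)_+.
\]
Letting $s\to0$ proves \eqref{dom}. Integration in $c$ gives the $L^2$ bound. The choice $c=(4\pi\nu t)^{-1}$ gives $a_i\leq(4\pi\nu t)^{-1}$, which we combine with $a_i\leq M_0\eps^{-2}$.
\end{proof}

We now show that almost no vorticity crosses a fixed annulus around each vortex.

\begin{lem}\label{separation}
Assume \eqref{boot}. Then, for $t\in[0,T_*]$,
\[
\norm b_\infty+\norm\theta_\infty\leq C\lambda,\qquad1-\int_{D_i}a_i\;dx\leq C(\nu t)^4,\qquad\int_{D_i'}\abs\theta\;dx\leq C\lambda(\nu t)^4.
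\]
\end{lem}
\begin{proof}
By \eqref{boot}, $\abs u\leq C$ on $\partial\Omega$, so the maximum principle for $b$ gives the first bound. Since $k(x-z_i)\cdot\nabla d_i=0$, we also have the normal drift bound
\begin{equation}\label{normal}
\abs{(u-\dot z_i)\cdot\nabla d_i}\leq\abs{F_i^E(x)-F_i^E(z_i)}+r_0\leq Ld_i\quad\text{for }r_0\leq d_i\leq R.
\end{equation}
Equivalently, $\abs{(\partial_t+u\cdot\nabla)\log d_i}\leq L$ in this annulus. Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. For $j=0,1,2,3$, set
\[
\varphi_j:=\eta\Big(\log\frac{d_i}{r_0}-Lt-j\Big),\qquad\tilde\varphi_j:=\eta\Big(\log\frac{d_i}R+Lt+j+1\Big).
\]
All these functions vanish near $\partial\Omega$, and their derivatives are supported in the annulus of \eqref{normal}. Therefore
\[
(\partial_t+u\cdot\nabla)\varphi_j\geq0,\qquad(\partial_t+u\cdot\nabla)\tilde\varphi_j\leq0.
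\]
Put $\varphi_{-1}:=0$ and $\tilde\varphi_{-1}:=1$. Then $\varphi_{j-1}=0$ on the support of $\nabla\varphi_j$, and $\tilde\varphi_{j-1}=1$ on the support of $\tilde\varphi_j$. It follows that
\[
\mathcal L\varphi_j\geq-C\nu(1-\varphi_{j-1}),\qquad\mathcal L\tilde\varphi_j\leq C\nu\tilde\varphi_{j-1}.
\]
Let $\mu_j:=1-\int\varphi_ja_i$ and $\tilde\mu_j:=\int\tilde\varphi_j\abs b$. For $j\geq0$, both vanish at $t=0$. Lemma \ref{testing} and $m_i\leq1$ give
\[
\mu_j(t)\leq C\nu\int_0^t\mu_{j-1}\;ds,\qquad\tilde\mu_j(t)\leq C\nu\int_0^t\tilde\mu_{j-1}\;ds.
\]
As $\mu_{-1}=1$ and $\tilde\mu_{-1}\leq C\lambda$, we obtain $\mu_3\leq C(\nu t)^4$ and $\tilde\mu_3\leq C\lambda(\nu t)^4$. By the choice of $\ell$ and $r_0$, $\varphi_3$ vanishes outside $D_i$ and $\tilde\varphi_3=1$ on $D_i'$. Finally, $\theta=b$ on $D_i'$.
\end{proof}

\section{Uniform bounds for the vortices and the remainder}
In the next three lemmas we assume \eqref{boot}. All estimates hold on $[0,T_*]$, with constants independent of $T_*$. We first identify the field in which the $i$-th vortex moves. Set
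\begin{align*}
U&:=K_\Omega\Big(\varpi+\sum_j\gamma_ja_j\one_{D_j}\Big),&
\hat F_i&:=U-\gamma_ik*(a_i\one_{D_i})+K_\Omega(\theta\one_{\Omega\setminus D_i'}),\\
F_i&:=\chi\Big(\frac{x-z_i}\ell\Big)\hat F_i,&
e_i&:=u-\gamma_ik*a_i-F_i.
\end{align*}

\begin{lem}\label{fields}
We have
\begin{gather}
\norm{u-U-w}_\infty\leq C\sigma^3,\qquad\norm U_\infty\leq C\sigma^{-1},\qquad\norm U_{C^1(\Omega^{2\ell})}\leq C,\label{U}\\
\norm{F_i}_{C^2(\R^2)}\leq C,\qquad\int_\Omega\abs{e_i}a_i\;dx\leq C\sigma^3.\label{F}
\end{gather}
\end{lem}
\begin{proof}
Let $g$ be one of the functions $a_j\one_{\Omega\setminus D_j}$ or $\theta\one_{D_j'}$. By Lemmas \ref{domination} and \ref{separation} and \eqref{parameters}, $\norm g_1\norm g_\infty\leq C\sigma^6$. Hence Lemma \ref{biot-savart} gives
\begin{equation}\label{tails}
\norm g_2+\norm{K_\Omega(g)}_\infty+\norm{k*g}_\infty\leq C\sigma^3.
\end{equation}
This proves the first bound in \eqref{U}. The second follows in the same way from $\norm{a_j}_1\norm{a_j}_\infty\leq C\sigma^{-2}$, which also gives $\norm{k*a_j}_\infty\leq C\sigma^{-1}$. The third holds because the kernel $K_\Omega$ is uniformly smooth on $\Omega^{2\ell}\times D_j$ and $\varpi$ is $C^2$.

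For $x\in D_i'$, we can write
\begin{equation}\label{Fhat}
\begin{aligned}
\hat F_i(x)={}&\gamma_i\int_{D_i}\nabla_x^\perp h_\Omega(x,y)a_i(y)\;dy+\sum_{j\neq i}\gamma_j\int_{D_j}K_\Omega(x,y)a_j(y)\;dy\\
&+K_\Omega(\varpi)(x)+\big(w-K_\Omega(\theta\one_{D_i'})\big)(x).
\end{aligned}
\end{equation}
Each of the four terms is harmonic and bounded by $C$ in $D_i'$. For the last one we use \eqref{boot} and \eqref{tails}. Interior estimates give the bound on $F_i$. In $D_i$, we have
\[
e_i=(u-U-w)+K_\Omega(\theta\one_{D_i'})-\gamma_ik*(a_i\one_{\Omega\setminus D_i}),
\]
so $\abs{e_i}\leq C\sigma^3$ there. Outside $D_i$, $\abs{e_i}\leq C\sigma^{-1}$ and the mass of $a_i$ is at most $C\sigma^8$.
\end{proof}

The field $F_i$ is continuous in time, so we may define $\zeta_i\in C^1([0,T_*];\R^2)$ by
\[
\dot\zeta_i=F_i(t,\zeta_i),\qquad\zeta_i(0)=z_i(0).
\]
Note that $|\dot\zeta_i|\leq C$, and so $\abs{x-\zeta_i}\leq C$ on $\overline\Omega$. We measure the distance to the limit flow by
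\[
Y^2:=\norm w_2^2+\sum_i\abs{\zeta_i-z_i}^2.
\]

\begin{lem}\label{moments}
The moments $M_{i,q}:=\int\abs{x-\zeta_i}^qa_i\;dx$ and $p_i:=\int(x-\zeta_i)a_i\;dx$ satisfy
\begin{equation}\label{M}
M_{i,2}\leq e^{Ct}\big(\eps^2+4\nu t+C\sigma^3t\big)\leq C\sigma^2,\qquad M_{i,5}\leq C\sigma^3,\qquad\abs{p_i}\leq C\sigma^2.
\end{equation}
Furthermore,
\begin{equation}\label{consistency}
\norm{U-u^E}_{L^\infty(\Omega^{2\ell})}+\abs{(F_i-F_i^E)(z_i)}+\abs{\nabla(F_i-F_i^E)(z_i)}\leq C(Y+\nu).
\end{equation}
\end{lem}
\begin{proof}
We use Lemma \ref{testing}(i) together with \eqref{F} and
\begin{equation}\label{relative}
u-\dot\zeta_i=\gamma_ik*a_i+\big(F_i(x)-F_i(\zeta_i)\big)+e_i.
\end{equation}
Write $\bar x=x-\zeta_i$ and $\bar y=y-\zeta_i$. For $q\in\set{2,5}$, the weight $\abs{\bar x}^q$ is nonnegative, so
\[
M_{i,q}'\leq q^2\nu M_{i,q-2}+CM_{i,q}+C\sigma^3+C\abs{I_q}.
\]
Here the self-interaction term, symmetrized using that $k$ is odd, is
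\begin{align*}
I_q&:=\iint\big(\abs{\bar x}^{q-2}\bar x-\abs{\bar y}^{q-2}\bar y\big)\cdot\frac{(x-y)^\perp}{\abs{x-y}^2}a_i(x)a_i(y)\;dx\;dy\\
&\phantom{:}=\iint\big(\abs{\bar x}^{q-2}-\abs{\bar y}^{q-2}\big)\frac{\bar x^\perp\cdot\bar y}{\abs{x-y}^2}a_i(x)a_i(y)\;dx\;dy.
\end{align*}
As $I_2=0$ and $M_{i,0}\leq1$, Gr\"onwall's inequality gives the bound on $M_{i,2}$. Next,
\[
|\bar x^\perp\cdot\bar y|\leq\min\set{\abs{\bar x},\abs{\bar y}}\abs{x-y},\qquad\big|\abs{\bar x}^3-\abs{\bar y}^3\big|\leq3\max\set{\abs{\bar x},\abs{\bar y}}^2\abs{x-y}.
\]
Hence $\abs{I_5}\leq CM_{i,1}M_{i,2}\leq C\sigma^3$. Since $M_{i,3}\leq CM_{i,2}$, we obtain $M_{i,5}\leq C(\eps^5+\nu t\sigma^2+\sigma^3)\leq C\sigma^3$. For the weight $\bar x$, the self-interaction vanishes, and a Taylor expansion of $F_i$ at $\zeta_i$ yields
\[
\abs{p_i'}\leq C\abs{p_i}+CM_{i,2}+C\sigma^3+C\abs{m_i'}.
\]
We have $p_i(0)=0$ and $\int_0^t\abs{m_i'}=1-m_i(t)\leq C\sigma^8$, which completes the proof of \eqref{M}.

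For $g\in C^2(\overline{D_j})$, Taylor expansion at $z_j$, \eqref{M} and Lemma \ref{separation} give
\[
\Big|\int_{D_j}ga_j\;dy-g(z_j)\Big|\leq C\norm g_{C^2}\big(\abs{\zeta_j-z_j}+\sigma^2\big).
\]
With $g=K_\Omega(x,\cdot)$, this bounds the first term in \eqref{consistency}. Applied to \eqref{Fhat}, it shows $\Vert\hat F_i-F_i^E\Vert_{L^2(D_i')}\leq C(Y+\nu)$. This difference is harmonic in $D_i'$, so the other two bounds follow.
\end{proof}

\begin{lem}\label{energy}
We have
\[
Y(t)^2+\nu\int_0^t\norm\theta_2^2\;ds\leq C\lambda^2\nu^{3/2}t\qquad\text{and}\qquad\norm{f(t)}_2\leq C\lambda\nu^{3/4}.
\]
\end{lem}
\begin{proof}
Write $w=\nabla^\perp\psi$ with $\Delta\psi=\theta$ and $\psi=0$ on $\partial\Omega$. We multiply \eqref{theta} by $-\psi$ and use $w\cdot\nabla\psi=0$ to get
\begin{equation}\label{w-energy}
\frac12\frac d{dt}\norm w_2^2+\nu\norm\theta_2^2=-\int_\Omega\theta\,(u-w)\cdot\nabla\psi\;dx-\int_\Omega\psi f\;dx+\nu\int_{\partial\Omega}\theta\,\partial_n\psi\;dS.
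\end{equation}
For the first integral, let $\tilde\chi:=\sum_j\chi\big(\frac{x-z_j}{2\ell}\big)$ and $W:=(1-\tilde\chi)U$, and split
\[
u-w=W+\tilde\chi U+(u-U-w).
\]
By \eqref{U}, $\norm{\nabla W}_\infty\leq C$. We integrate the identity
\[
\theta\nabla\psi=\diverg(\nabla\psi\otimes\nabla\psi)-\tfrac12\nabla\abs{\nabla\psi}^2
\]
against $W$. No boundary terms appear, since $W$ is tangent and $\nabla\psi$ is normal to $\partial\Omega$. Thus $\abs{\int\theta W\cdot\nabla\psi}\leq C\norm w_2^2$. By \eqref{U}, \eqref{tails} and \eqref{parameters}, the other two pieces contribute at most
\[
C\Big(\sigma^{-1}\sum_j\norm\theta_{L^2(D_j')}+\sigma^3\norm\theta_2\Big)\norm w_2\leq C(\sigma^2+\lambda\sigma^3)\norm w_2\leq C\nu Y.
\]
Since $\nabla\varpi$ is supported in $\Omega^{2\ell}$, \eqref{U} and \eqref{consistency} imply
\begin{equation}\label{f}
\norm f_2\leq C(Y+\nu).
\end{equation}
By Poincar\'e's inequality, the second integral in \eqref{w-energy} is then bounded by $CY(Y+\nu)$. For the boundary integral, we use $\abs\theta\leq C\lambda$ and the trace inequality
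\[
\norm w^2_{L^2(\partial\Omega)}\leq C\norm w_2\norm w_{H^1(\Omega)}\leq C\norm w_2\norm\theta_2.
\]
Together with Young's inequality, they give
\[
\nu\int_{\partial\Omega}\abs{\theta\,\partial_n\psi}\;dS\leq C\lambda\nu\norm w_2^{1/2}\norm\theta_2^{1/2}\leq\frac\nu2\norm\theta_2^2+\norm w_2^2+C\lambda^2\nu^{3/2}.
\]
Finally, $|\dot\zeta_i-\dot z_i|=\abs{F_i(\zeta_i)-F_i^E(z_i)}\leq C(Y+\nu)$ by \eqref{F} and \eqref{consistency}. Altogether,
\[
\frac d{dt}Y^2+\nu\norm\theta_2^2\leq CY^2+C\lambda^2\nu^{3/2},\qquad Y(0)=0.
\]
The lemma follows from Gr\"onwall's inequality and \eqref{f}.
\end{proof}

\begin{prop}\label{closing}
There is $\delta_0>0$ such that, if $\delta\leq\delta_0$, then \eqref{boot} and all the preceding estimates hold with $T_*=T$. Moreover, for each $r\in(0,r_0]$ there is a constant $C_r$, independent of $\nu$, $\alpha$ and $\eps$, such that
\begin{equation}\label{uniform}
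\sup_{t\in[0,T]}\norm{u-u^E}_{L^\infty(\Omega^r)}\leq C_r\delta^{2/3}\quad\text{if }\delta\leq\min\set{\delta_0,1/C_r}.
\end{equation}
\end{prop}
\begin{proof}
For small $\delta$ we have $X(0)<r_0$. Let $T_*\in(0,T]$ be maximal such that \eqref{boot} holds. On $[0,T_*]$, Lemmas \ref{biot-savart}, \ref{separation} and \ref{energy} give
\[
\norm w_\infty\leq C\norm w_2^{1/2}\norm\theta_\infty^{1/2}\leq C\delta,\qquad Y\leq C\lambda\nu^{3/4}\leq C\delta^2.
\]
Let $\delta$ be so small that $Y\leq r/4$, and put $B:=B_{r/2}(z_j)$. By \eqref{M}, the mass of $a_j$ outside $B$ is at most $(4/r)^5M_{j,5}\leq C_r\sigma^3$. For $x\in\Omega^r$, we write
\begin{align*}
K_\Omega(a_j)(x)-K_\Omega(x,z_j)={}&\int_B\big(K_\Omega(x,y)-K_\Omega(x,z_j)\big)a_j(y)\;dy\\
&+K_\Omega(a_j\one_{\Omega\setminus B})(x)-K_\Omega(x,z_j)\Big(1-\int_Ba_j\;dy\Big).
\end{align*}
By \eqref{kernel} and Lemma \ref{biot-savart}, the three terms are bounded by $C_r(\sigma+Y)$, $C_r(\sigma^3\sigma^{-2})^{1/2}$ and $C_r\sigma^3$. Since $\sigma^{1/2}\leq C\delta^{2/3}$ and
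\begin{equation}\label{difference}
u-u^E=w+\sum_j\gamma_j\big(K_\Omega(a_j)-K_\Omega(\cdot,z_j)\big),
\end{equation}
we obtain \eqref{uniform} on $[0,T_*]$. Taking $r=r_0$, we find $X\leq C\delta^{2/3}\leq r_0/2$ on $[0,T_*]$ if $\delta_0$ is small. As $X$ is continuous and $T_*$ is maximal, $T_*=T$.
\end{proof}

\section{Vanishing of the boundary vorticity}
At the wall we use the parabolic profile of \cite[Lemma 4.1]{demmel}. We adapt its width only to the Lipschitz field $U$, and handle the rest of the drift with Lemma \ref{energy}.

\begin{prop}\label{wall}
After decreasing $\delta_0$, we have for $\delta\leq\delta_0$
\[
\norm\theta_{L^2(0,T;L^1(\Omega))}\leq C\lambda^{4/3}\nu^{1/2}=C\delta^{4/3},\qquad\sup_{t\in[0,T]}\norm{\theta(t)}_1\leq C\lambda^{3/2}\nu^{1/2}.
\]
\end{prop}
\begin{proof}
Fix $\xi\in(0,R)$ such that $d$ is smooth and $\xi\abs{\Delta d}\leq1$ in $\set{d<\xi}$. This collar lies in $\Omega^{2\ell}$. Since $U$ is tangent to $\partial\Omega$, \eqref{U} gives a constant $L'$ with $\abs{U\cdot\nabla d}\leq L'd$ in the collar. For $0<l_0\leq\xi e^{-L'T}$, set
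\[
l(t):=l_0e^{L't},\qquad\varphi:=1-\Big(1-\frac dl\Big)_+^2.
\]
Where $d<l$, we have
\[
\partial_t\varphi+U\cdot\nabla\varphi+\nu\Delta\varphi=\frac2l\Big(1-\frac dl\Big)\big(U\cdot\nabla d-L'd+\nu\Delta d\big)-\frac{2\nu}{l^2}\leq0.
\]
Elsewhere $\varphi=1$. As $\abs{\nabla\varphi}\leq2/l_0$, it follows that $\mathcal L\varphi\leq2\abs{u-U}/l_0$. By \eqref{U} and Lemma \ref{energy},
\[
\norm{u-U}_2\leq C\lambda\nu^{3/4},\qquad\norm\theta_{L^2((0,T)\times\Omega)}\leq C\lambda\nu^{1/4}.
\]
Lemma \ref{testing}(ii) therefore yields
\[
\int_\Omega\varphi\abs{\theta(t)}\;dx\leq\frac2{l_0}\int_0^T\norm\theta_2\norm{u-U}_2\;ds+C\lambda\nu^{3/4}+\frac{C\lambda\nu}{l_0}\leq\frac{C\lambda^2\nu}{l_0}+C\lambda\nu^{3/4}.
\]
The set $\set{\varphi<1}$ has measure at most $Cl_0$, so
\[
\norm{\theta(t)}_1\leq\frac{C\lambda^2\nu}{l_0}+C\lambda\nu^{3/4}+C\min\set{l_0^{1/2}\norm{\theta(t)}_2,\;\lambda l_0}.
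\]
We choose $l_0=\lambda^{2/3}\nu^{1/2}$ for the first estimate and $l_0=(\lambda\nu)^{1/2}$ for the second. Both choices are admissible when $\delta$ is small.
\end{proof}

\section{Gaussian shape of the cores}
In this section $\delta\leq\delta_0$. We fix $i$ and omit it from the notation. Define the self-energy and the rescaled core by
\[
E(g):=-\frac1{4\pi}\iint\log\abs{x-y}\,g(x)g(y)\;dx\;dy,\qquad A_t(x):=\nu t\,a\big(t,\zeta(t)+\sqrt{\nu t}\,x\big).
\]
The external strain may change $E(a)$ at a rate of order one. However, up to small errors this rate is the time derivative of a quantity of size $\nu$, so its effect does not accumulate.

\begin{lem}\label{monotone}
For $0<s\leq t\leq T$, we have $E(A_t)\geq E(A_s)-C\nu^{3/8}$.
\end{lem}
\begin{proof}
Let $\Psi:=\frac1{2\pi}\log\abs\cdot*a$, so that $\Delta\Psi=a$ and $\nabla^\perp\Psi=k*a$. We have $\abs{\nabla\Psi}\leq C\sigma^{-1}$. On $\partial\Omega$ we have $\abs\Psi\leq C$, because $D_i$ stays away from the wall and the rest of $a$ is bounded in $L^2$ by \eqref{tails}. Green's formula, $(k*a)\cdot\nabla\Psi=0$ and \eqref{F} give
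\begin{equation}\label{E-derivative}
\frac d{dt}E(a)=-\int_\Omega\Psi\,\partial_ta\;dx=-\nu\norm a_2^2-\int_\Omega aF\cdot\nabla\Psi\;dx+O(\sigma^2+\abs{m'}).
\end{equation}
The matrix $S(t):=\nabla F^E(t,z(t))$ is traceless and $C^1$ in time. Put $\tilde F(x):=F(x)-S(x-\zeta)$. By \eqref{F} and \eqref{consistency}, $|\nabla\tilde F(x)|\leq C(\abs{x-\zeta}+Y+\nu)$ on $\R^2$. Symmetrizing and using $Y\leq C\delta\nu^{3/8}$, we get
\begin{equation}\label{remainder}
\begin{aligned}
\Big|\int_\Omega a\tilde F\cdot\nabla\Psi\;dx\Big|&=\frac1{4\pi}\Big|\iint\frac{(\tilde F(x)-\tilde F(y))\cdot(x-y)}{\abs{x-y}^2}a(x)a(y)\;dx\;dy\Big|\\
&\leq C(\sigma+Y+\nu)\leq C\nu^{3/8}.
\end{aligned}
\end{equation}
Since $S$ is traceless, there is a quadratic form $P(t,\cdot)$ with $\nabla^\perp P(t,x)=S(t)x$. Let $J(t):=\int P(t,x-\zeta)a\;dx$. Then $\abs J\leq C\nu$ by \eqref{M}. Lemma \ref{testing}(i), \eqref{relative}, \eqref{F} and \eqref{M} show that
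\begin{align*}
J'&=\gamma\int_\Omega a\,\nabla^\perp\Psi\cdot\nabla P(t,x-\zeta)\;dx+O(\nu+\abs{m'})\\
&=-\gamma\int_\Omega a\,S(x-\zeta)\cdot\nabla\Psi\;dx+O(\nu+\abs{m'}).
\end{align*}
We insert this identity and \eqref{remainder} into \eqref{E-derivative} and obtain
\[
\frac d{dt}\Big(E(a)-\frac J\gamma\Big)=-\nu\norm a_2^2+O(\nu^{3/8}+\abs{m'}).
\]
Integrating, with Lemma \ref{domination} and $1-m(t)\leq C(\nu t)^4$, we find
\[
E(a(t))\geq E(a(s))-\frac1{8\pi}\log\frac ts-C\nu^{3/8}.
\]
This is the claim, because a change of variables gives
\[
E(A_t)=E(a(t))+\frac{m(t)^2}{8\pi}\log(\nu t)=E(a(t))+\frac1{8\pi}\log(\nu t)+O(\nu).\qedhere
\]
\end{proof}

\begin{prop}\label{cores}
For every $\beta>0$ there is $\beta'>0$ with the following property. If $\delta\leq\delta_0$, $\nu\leq\beta'$, $t\in(0,T]$ and $\eps^2\leq\beta'\nu t$, then $g:=a(t)-\Gamma_{\nu t}(\cdot-\zeta(t))$ satisfies
\[
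\norm g_{L^1(\R^2)}+\sqrt{\nu t}\norm g_{L^2(\R^2)}+\norm{K_\Omega(g)}_{L^2(\Omega)}\leq\beta.
\]
\end{prop}
\begin{proof}
Take any sequence of regularized solutions and times with $\delta\leq\delta_0$, $\nu\to0$ and $\eps^2/(\nu t)\to0$. It suffices to show that the three norms tend to zero along it. Set $s:=\min\set{t,\eps/\sqrt\nu}$. Then $s\to0$ and $\eps^2/(\nu s)\to0$.

By Lemmas \ref{domination}, \ref{separation} and \ref{moments}, both sequences $A_s$ and $A_t$ satisfy the general assumptions of Lemma \ref{rigidity}. Moreover, \eqref{M} gives
\[
\int\abs x^2A_s\;dx\leq e^{Cs}\Big(\frac{\eps^2}{\nu s}+4+C\sqrt\nu\Big)\to4.
\]
By case (a) of Lemma \ref{rigidity}, $E(A_s)\to E(\Gamma_1)$. Lemma \ref{monotone} then gives $\liminf E(A_t)\geq E(\Gamma_1)$. By case (b), $A_t\to\Gamma_1$ in $L^1\cap L^2$, which takes care of the first two norms.

The function $Z:=A_t-m(t)\Gamma_1$ has mean zero and bounded second moments, and it tends to zero in $L^1\cap L^2$. Splitting the Fourier integral at frequency one, we get
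\[
\norm Z_{\dot H^{-1}(\R^2)}\leq C\int\abs x\abs Z\;dx+C\norm Z_2\to0.
\]
This norm is invariant under the rescaling that defines $A_t$. By duality with $H_0^1(\Omega)$, we also have
\begin{equation}\label{duality}
\norm{K_\Omega(v)}_{L^2(\Omega)}\leq\norm v_{\dot H^{-1}(\R^2)}\quad\text{for }v\in L^2(\R^2)\cap\dot H^{-1}(\R^2).
\end{equation}
Hence $\norm{K_\Omega(g)}_{L^2(\Omega)}\leq\norm Z_{\dot H^{-1}}+C(1-m(t))\norm{\Gamma_{\nu t}}_2\to0$.
\end{proof}

\section{Convergence of point vortex solutions}\label{final}
All estimates above are uniform in $\eps$. We first let $\eps\to0$ and then $\nu\to0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be so small that $\lambda_\nu\nu^{3/8}\leq\delta_0$.

\textit{Step 1: the limit $\eps\to0$.} By Lemmas \ref{domination} and \ref{separation}, regularized solutions satisfy
\[
\norm{\omega(t)}_\infty\leq C\big((\nu t)^{-1}+\lambda_\nu\big).
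\]
For each $s>0$, they are therefore bounded in $L^\infty(s,T;W^{1,4}(\Omega))$, uniformly in $\eps$. By \eqref{weak}, their time derivatives are bounded in $L^\infty(s,T;V')$. The Aubin--Lions lemma and a diagonal argument give a sequence $\eps\to0$ along which they converge locally uniformly in $(0,T]\times\overline\Omega$. Thus point vortex solutions exist.

Let $u^\nu$ be any such solution. Along its defining sequence, $\omega(t)$ converges weakly-$*$ in $L^\infty(\Omega)$ to $\omega^\nu(t)$ for every $t>0$. We can pass to the limit in \eqref{weak}. Hence $u^\nu$ is the solution of Theorem \ref{wellposed} on each $[s,T]$, and it is smooth for $t>0$. The curves $\zeta_i$ are uniformly Lipschitz, so a subsequence converges uniformly to curves $\zeta_i^\nu$. Lemma \ref{energy} gives the asserted bound on $\zeta_i^\nu-z_i$.

\textit{Step 2: the initial datum.} From \eqref{kernel} we get $\norm{K_\Omega(\cdot,y)-K_\Omega(\cdot,z_j)}_1\leq C\abs{y-z_j}^{1/2}$ for $y\in\Omega$. By Lemmas \ref{separation}, \ref{moments} and \ref{energy},
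\[
\norm w_2^2+(1-m_j)+\int_\Omega\abs{y-z_j}^2a_j\;dy\leq C(\eps^2+t).
\]
So \eqref{difference} gives $\norm{u(t)-u^E(t)}_1\leq C(\eps^2+t)^{1/4}$. Since $u^E\in C([0,T];L^1(\Omega))$, it follows that $u^\nu(t)\to u^E(0)$ in $L^1(\Omega)$ as $t\to0$.

\textit{Step 3: the limit $\nu\to0$.} Fix $\beta>0$ and let $\nu\leq\beta'$, with $\beta'$ from Proposition \ref{cores}. For a regularized solution,
\[
\omega-\sum_i\gamma_i\Gamma_{\nu t}(\cdot-\zeta_i)-\varpi=\theta+\sum_i\gamma_i\big(a_i-\Gamma_{\nu t}(\cdot-\zeta_i)\big).
\]
For each $t>0$, Proposition \ref{cores} applies to the last sum once $\eps$ is small. We bound $\theta$ and $w=K_\Omega(\theta)$ by Proposition \ref{wall} and Lemma \ref{energy}. Weak lower semicontinuity of the norms and Fatou's lemma then give
\begin{align*}
\sup_{t\in(0,T]}\norm{u^\nu-K_\Omega(\omega^\nu_{\app})}_2&\leq C\beta+C\lambda_\nu\nu^{3/4},\\
\norm{\omega^\nu-\omega^\nu_{\app}}_{L^2(0,T;L^1(\Omega))}&\leq C\beta+C(\lambda_\nu\nu^{3/8})^{4/3},\\
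\sup_{t\in(0,T]}\norm{\omega^\nu-\omega^\nu_{\app}}_1&\leq C\beta+C(\lambda_\nu\nu^{1/3})^{3/2}.
\end{align*}
As $\beta$ is arbitrary, this proves \eqref{convergence} and assertion (2). Assertion (1) follows from \eqref{uniform}. For assertion (3), note that the $L^1(\R^2)$ and $\dot H^{-1}(\R^2)$ norms of $\Gamma_{\nu t}(\cdot-\zeta_i^\nu)-\Gamma_{\nu t}(\cdot-z_i)$ are at most
\[
C\frac{\abs{\zeta_i^\nu(t)-z_i(t)}}{\sqrt{\nu t}}\leq C\lambda_\nu\nu^{1/4},
\]
and use \eqref{duality}. Finally, (2) and (3) imply \eqref{fixed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dissipation}]
Multiplying \eqref{NS} by $u^\nu$ and using $\Delta u^\nu=\nabla^\perp\omega^\nu$, we obtain
\[
\frac12\frac d{dt}\norm{u^\nu}_2^2=-\nu\norm{\omega^\nu}_2^2+\nu\int_{\partial\Omega}(2\kappa-\alpha^\nu)\abs{u^\nu\cdot\tau}^2\;dS.
\]
Since $u^\nu$ is uniformly bounded on $\partial\Omega$, the last term is $O(\lambda_\nu\nu)$ and tends to zero. As in Step 3, Proposition \ref{cores} and the bound $\sqrt\nu\norm b_\infty\leq C\lambda_\nu\sqrt\nu$ show that
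\[
\sup_{t'\in[s,t]}\sqrt\nu\,\Big\Vert\omega^\nu(t')-\sum_i\gamma_i\Gamma_{\nu t'}(\cdot-\zeta_i^\nu(t'))\Big\Vert_{L^2(\Omega)}\to0.
\]
The centers stay away from each other and from the wall. Therefore $\nu\norm{\omega^\nu(t')}_2^2\to\sum_i\gamma_i^2/(8\pi t')$ uniformly on $[s,t]$, and it remains to integrate in $t'$.
\end{proof}

\appendix
\section{Auxiliary results}
We use the elliptic estimate $\norm{K_\Omega(g)}_{W^{1,p}(\Omega)}\leq C_p\norm g_p$ for $1<p<\infty$, and the classical kernel bounds
\begin{equation}\label{kernel}
\abs{K_\Omega(x,y)}\leq\frac C{\abs{x-y}},\qquad\abs{\nabla_yK_\Omega(x,y)}\leq\frac C{\abs{x-y}^2}.
\end{equation}
The latter are explicit in the disc. They transfer to $\Omega$ by the Riemann map, which is a diffeomorphism up to the boundary.

\begin{lem}[Biot--Savart estimates]\label{biot-savart}
For $g\in L^\infty(\Omega)$,
\[
\norm{K_\Omega(g)}_\infty+\norm{k*g}_\infty\leq C\norm g_1^{1/2}\norm g_\infty^{1/2},\qquad\norm{K_\Omega(g)}_\infty\leq C\norm{K_\Omega(g)}_2^{1/2}\norm g_\infty^{1/2}.
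\]
\end{lem}
\begin{proof}
Fix $x$ and $r>0$, and split the integral with $\chi_r(y):=\chi((y-x)/r)$. The near part is at most $Cr\norm g_\infty$, and the far part is at most $Cr^{-1}\norm g_1$. Alternatively, write $g=\Delta\psi$ with $\psi=0$ on $\partial\Omega$. Since $K_\Omega(x,\cdot)$ vanishes on $\partial\Omega$, integration by parts and \eqref{kernel} bound the far part by
\[
\norm{\nabla_y\big((1-\chi_r)K_\Omega(x,\cdot)\big)}_2\norm{\nabla\psi}_2\leq Cr^{-1}\norm{K_\Omega(g)}_2.
\]
Optimizing in $r$ gives both estimates.
\end{proof}

We denote the symmetric nonincreasing rearrangement of $g\geq0$ by $g^*$.

\begin{prop}[{\cite[Section 4]{ggl}}]\label{symmetrization}
Let $v$ be a smooth divergence-free field on $[0,\infty)\times\R^2$ that is bounded together with all its derivatives. Let $g$ solve $\partial_tg+v\cdot\nabla g=\nu\Delta g$ with a continuous, nonnegative, compactly supported datum $g_0$. Then
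\[
\int_{\R^2}\Phi(g(t))\;dx\leq\int_{\R^2}\Phi(\Gamma_{\nu t}*g_0^*)\;dx
\]
for all $t>0$ and all convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.
\end{prop}

\begin{prop}[{Riesz's inequality, \cite[Theorems 3.7 and 3.9]{lieb-loss}}]\label{riesz}
Let $g\in L^1(\R^2)$ be nonnegative and nonzero, and let $s>0$. Then
\[
\iint e^{-s\abs{x-y}^2}g(x)g(y)\;dx\;dy\leq\iint e^{-s\abs{x-y}^2}g^*(x)g^*(y)\;dx\;dy,
\]
with equality only if $g$ is a translate of $g^*$.
\end{prop}

Case (a) of the last lemma is a sequential form of the rigidity argument in \cite{ggl}. Case (b) is in the spirit of \cite{burchard}.

\begin{lem}\label{rigidity}
Let $g_n\geq0$ be functions on $\R^2$ with uniformly bounded second moments, such that $\int g_n\to1$, $\int xg_n\to0$, and
\begin{equation}\label{class}
\int(g_n-c)_+\;dx\leq\int(\Gamma_1-c)_+\;dx\quad\text{for all }c\geq0.
\end{equation}
Suppose that one of the following holds:
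\[
\text{(a) }\ \limsup_n\int\abs x^2g_n\;dx\leq4,\qquad\text{(b) }\ \liminf_nE(g_n)\geq E(\Gamma_1).
\]
Then $g_n\to\Gamma_1$ in $L^1\cap L^2$ and $E(g_n)\to E(\Gamma_1)$.
\end{lem}
\begin{proof}
By \eqref{class}, $g_n\leq1/(4\pi)$ and $\norm{g_n}_2\leq\norm{\Gamma_1}_2$. Let $g$ be the weak-$*$ limit in $L^\infty$ of a subsequence. By the moment bound, $g$ has mass one, center of mass zero and a finite second moment. By convexity, it satisfies \eqref{class}.

Along this subsequence, $E(g_n)\to E(g)$. Indeed, truncating the logarithm near the diagonal causes a uniformly small error, because the $g_n$ are bounded in $L^1\cap L^\infty$. The truncated kernel is continuous with logarithmic growth, and the measures $g_n(x)g_n(y)\,dx\,dy$ converge weakly with bounded second moments.

It suffices to show $g=\Gamma_1$. The $L^2$ bound then upgrades weak to strong convergence in $L^2$, and tightness gives convergence in $L^1$. Let $B_r=B_r(0)$, let $\mu(r):=\int_{B_r}\Gamma_1$ and $\mu_*(r):=\int_{B_r}g^*$, and let $c_r$ be the value of $\Gamma_1$ on $\partial B_r$. Then
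\begin{equation}\label{chain}
\int_{B_r}g\;dx\leq\mu_*(r)\leq c_r\abs{B_r}+\int(g-c_r)_+\;dx\leq\mu(r).
\end{equation}

In case (a), we have
\[
4\geq\int\abs x^2g\;dx=\int_0^\infty2r\Big(1-\int_{B_r}g\;dx\Big)dr\geq\int_0^\infty2r(1-\mu(r))\;dr=4.
\]
So equality holds throughout \eqref{chain} for every $r$. This forces $g\geq c_r$ almost everywhere in $B_r$ and $g\leq c_r$ almost everywhere outside. Hence $g=\Gamma_1$.

In case (b), we use the formula $-\log\abs x^2=\int_0^\infty(e^{-s\abs x^2}-e^{-s})\,\frac{ds}s$. With Proposition \ref{riesz}, it shows that $E(g)\leq E(g^*)$, with equality only if $g$ is a translate of $g^*$. The angular mean of $\log\abs{x-y}$ is $\log\max\set{\abs x,\abs y}$, so
\[
E(\Gamma_1)-E(g^*)=\frac1{4\pi}\int_0^\infty\big(\mu(r)^2-\mu_*(r)^2\big)\frac{dr}r\geq0.
\]
Since $E(g)\geq E(\Gamma_1)$, both inequalities are equalities. Thus $g^*=\Gamma_1$, and $g$ is a translate of $\Gamma_1$. Its center of mass is zero, so $g=\Gamma_1$.
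\end{proof}

\end{document}
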